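\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Quantum cohomology of Fourier--Mukai partners]{Quantum cohomology of Fourier--Mukai partners of genus one fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\G}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\oh}{\mathcal O}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
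\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We extend the genus zero crepant transformation principle to a class of Fourier--Mukai partners which need not be birational. For a genus one fibration of any dimension whose multisection index is a prime $p$, we prove that the smooth relatively minimal models of its Jacobians of degree prime to $p$ all have the same big quantum connection, up to non-archimedean continuation. The base and the singular fibres are arbitrary. The proof rests on an identity in the Grothendieck ring of varieties, which we deduce from flips of rank two pairs and the nonvanishing of $L(2,\chi)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Crepant Resolution Conjecture of Ruan and of Bryan and Graber \cite{BG} predicts that an orbifold and a crepant resolution of it have a single Gromov--Witten theory, expanded about two different points. The same is expected of two varieties related by a flop. Known cases include threefold flops \cite{LR}, toric complete intersections \cite{CIJ}, the Hilbert scheme of the plane \cite{PT}, and the small quantum product of birational Calabi--Yau manifolds \cite{McLean}.

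Iritani \cite{Iritani-Ruan} proposed that the identification is induced by a Fourier--Mukai transform. This suggests that birationality is not the point, and that derived equivalence alone should suffice. To our knowledge, the evidence for non-birational partners has come from examples with explicit mirrors, such as R{\o}dland's pair \cite{Rodland}.

A basic source of such partners is a genus one fibration together with its relative Picard varieties of degree $k$ \cite{BM}. For Calabi--Yau threefolds with a $5$-section, Knapp, Scheidegger and Schimannek \cite{KSS} found by physical methods that the two partners share a K\"ahler moduli space; see also \cite{Schimannek}. We prove a genus zero statement of this kind in every dimension, for every prime multisection index. We use no mirror and compute no Gromov--Witten invariant.

The proof has two parts. The first shows that the Gromov--Witten theory of a relatively minimal fibration depends only on the class of its generic fibre in a quotient of the Grothendieck ring. This is a relative form of the theory of atoms of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. Like that theory, it rests on the decomposition theorems of Iritani \cite{Iritani-blowup} and Iritani and Koto \cite{IK}. The second part shows that the generic fibres of the partners have the same class. For index five this follows from work of Shinder and Zhang \cite{SZ}, and the main new step is to prove it for all primes.

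\subsection{Notation}
Fix an integral complex projective variety $B$ of dimension $b$, with function field $F$ and an ample class $A$. A \emph{$B$-manifold} is a smooth projective variety $X$ with a morphism to $B$. We write $X_\eta$ for its generic fibre, and we also write $A$ for the pullback of $A$ to $X$.

Let $X$ be connected of dimension $n$. Choose a basis $\phi_0=1,\phi_1,\dots,\phi_a$ of $H^{\ev}(X,\C)$ with $\phi_i\in H^{2d_i}$, and introduce a variable $x_i$ of degree $1-d_i$ whenever $d_i\neq1$. Let $\beta$ run over the effective classes in $H_2(X,\Z)$ modulo torsion, and give $Q^\beta$ the degree $c_1(X)\cdot\beta$. Let $\Lambda_X$ be the ring of finite sums of homogeneous series
\[
\sum_\beta f_\beta(x)Q^\beta,\qquad f_\beta\in\C[x].
\]
It is a domain. By the dimension and string axioms, it contains the structure constants of the big quantum product $\star$ on $H^*(X)$ at the point $\sum x_i\phi_i$. Let $\KK_X$ be an algebraic closure of its fraction field.

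We expand the product about this generic point by substituting
\[
x_i\mapsto x_i+t_i,\qquad
Q^\beta\mapsto Q^\beta\,T^{A\cdot\beta}\exp\Big(\sum_{d_i=1}t_i\,\phi_i\cdot\beta\Big).
\]
The \emph{quantum connection} $\G(X)$ is the $\Z/2$-graded module $H^*(X)\otimes\KK_X[[T,t,z]]$ with the pairing $\int_Xf(-z)g(z)$ and the flat connection
\begin{align*}
\nabla_{\partial_{t_i}}&=\partial_{t_i}+z^{-1}\phi_i\star,\\
\nabla_{T\partial_T}&=T\partial_T+z^{-1}A\star,\\
\nabla_{z\partial_z}&=z\partial_z-z^{-1}E\star+\mu.
\end{align*}
Here $E=c_1(X)+\sum_{d_i\ne1}(1-d_i)(x_i+t_i)\phi_i$, and $\mu$ acts on $H^j(X)$ by $(j-n)/2$. All curve classes contribute, and $T$ records their degree over $B$.

More generally, a \emph{germ} over a field $K\supset\C$ is a finite free $\Z/2$-graded $K[[T,t_1,\dots,t_m,z]]$-module with a flat connection and a flat perfect pairing of this kind, such that $z\nabla_{\partial_{t_i}}$, $z\nabla_{T\partial_T}$ and $z\nabla_{z\partial_z}$ preserve the module. Its \emph{closed fibre} is its reduction modulo $(T,t,z)$. If $K$ is algebraically closed, a germ splits canonically into \emph{blocks}, one for each eigenvalue of $z\nabla_{z\partial_z}$ on the closed fibre (Lemma~\ref{lem:split}).

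A \emph{submersion} is a substitution $t=t(T,s)$ of power series without constant term such that $\partial t/\partial s$ is surjective at the origin. Two germs are \emph{stably isomorphic} if they have isomorphic pullbacks under submersions.

\begin{defn}\label{defn:equiv}
Let $\Omega\supset\C$ be a complete algebraically closed non-archimedean field whose valuation is trivial on $\C$. A \emph{generic point} of $\G(X)$ in $\Omega$ is a $\C$-embedding $\iota:\KK_X\to\Omega$ such that, for every $f=\sum f_\beta Q^\beta$ in $\Lambda_X$, the series $\sum\iota(f_\beta Q^\beta)$ converges to $\iota(f)$.

A block of $\G(X)$ and a block of $\G(X')$ are \emph{adjacent} if they become stably isomorphic at some generic points in a common $\Omega$. They are \emph{related by continuation} if they are joined by a finite chain of adjacent blocks of $B$-manifolds.
\end{defn}

The definition is modelled on \cite{KKPY}. Each $B$-manifold in the chain supplies a domain on which its Gromov--Witten series converge, and consecutive domains are glued along a formal neighbourhood of a point.

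\subsection{The Theorem}
A \emph{genus one fibration} is a connected $B$-manifold $X$ such that $X_\eta$ is a geometrically connected curve of genus one. Its \emph{index} is the least positive degree of a divisor on $X_\eta$. We call $X$ \emph{relatively minimal} if $K_X$ is nef over $B$.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be relatively minimal genus one fibrations over $B$. Suppose that the index of $X$ is a prime $p$, and that
\[
Y_\eta\cong\Pic^k(X_\eta)
\]
for some $k$ not divisible by $p$. Then each of $\G(X)$ and $\G(Y)$ is a single block, and they are related by continuation.
\end{thm}

\begin{cor}\label{cor:main}
In this situation there are a field $\Omega$ containing $\KK_X$ and $\KK_Y$, and an invertible formal change of the variables $t$ over $\Omega[[T]]$, after which $\G(X)$ and $\G(Y)$ are isomorphic. In particular, the even big quantum cohomology rings become isomorphic. Moreover, $X$ and $Y$ have the same Betti numbers.
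\end{cor}

\begin{remark}
The hypothesis on $Y_\eta$ says that $X_\eta$ and $Y_\eta$ are derived equivalent over $F$ \cite{AKW}. If $k\not\equiv\pm1\pmod p$ and $j(X_\eta)\neq0,1728$, then $X$ and $Y$ are not birational over $B$.

Suppose that $X$ is a threefold of prime index, flat over a smooth surface $B$, with $K_X$ numerically trivial over $B$. Bridgeland and Maciocia \cite{BM} show that its fine three-dimensional relative moduli spaces of stable sheaves are smooth, relatively minimal, and derived equivalent to $X$. The theorem applies to these partners, and in particular to Calabi--Yau threefolds of this kind.
\end{remark}

\begin{remark}
The theorem falls short of full derived invariance of Gromov--Witten theory. We treat only genus zero, and manifolds rather than orbifolds. We do not prove the theorem for composite index. The continuation is non-archimedean, and we do not show that it is induced by the Fourier--Mukai kernel. As in \cite{CIT}, and unlike the hard Lefschetz case of \cite{BG}, the change of variables is not claimed to be linear and the isomorphism may depend on $z$.
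\end{remark}

\subsection{The non-minimal case}
A fibration need not have a smooth relatively minimal model, so we prove a statement that holds for every smooth model. Let $X$ be a connected $B$-manifold which dominates $B$, and suppose that $K_{X_\eta}$ is nef. Then $x_0$ is an eigenvalue of $E\star$ on the closed fibre of $\G(X)$. We call the corresponding block the \emph{principal block}. It is all of $\G(X)$ if $K_X$ is nef over $B$ (Lemma~\ref{lem:principal}).

Let $\LL$ be the class of the affine line, and put
\[
\cR(F)=\big(K_0(\Var/F)\otimes\Q\big)\big/(\LL-1).
\]

\begin{thm}\label{thm:fibre}
Let $X$ and $Y$ be connected $B$-manifolds which dominate $B$ and whose generic fibres have nef canonical classes. If $[X_\eta]=[Y_\eta]$ in $\cR(F)$, then the principal blocks of $\G(X)$ and $\G(Y)$ are related by continuation.
\end{thm}

\begin{thm}\label{thm:K0}
Let $F$ be any field of characteristic zero, and let $C$ be a smooth projective genus one curve over $F$ which carries a line bundle of prime degree $p$. Then
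\[
[\Pic^k(C)]=[C]\quad\text{in }\cR(F)
\]
for every $k$ not divisible by $p$.
\end{thm}

Theorem~\ref{thm:main} follows at once from these two results and Lemma~\ref{lem:principal}. Without relative minimality, they give the same conclusion for the principal blocks. Theorem~\ref{thm:K0} is a weak form of the relation between derived equivalence and $\LL$-equivalence studied in \cite{KS,SZ}.

\section{Generic fibres and quantum cohomology}

In this section we prove Theorem~\ref{thm:fibre}, and we deduce Corollary~\ref{cor:main} from Theorem~\ref{thm:main}.

\subsection{Blocks}
The following splitting is standard; see for example \cite{HYZZ}.

\begin{lemma}\label{lem:split}
Let $\G$ be a germ over an algebraically closed field $K$. The decomposition of its closed fibre into generalized eigenspaces of $z\nabla_{z\partial_z}$ lifts uniquely to an orthogonal decomposition of $\G$ into germs.
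\end{lemma}

\begin{proof}
Write $U=z\nabla_{z\partial_z}=z^2\partial_z+U_0+zU_1+\cdots$ in a basis. By Hensel's lemma we may take $U_0$ to be block diagonal over $K[[T,t]]$. Then $\operatorname{ad}U_0$ is invertible on off-diagonal matrices. Successive gauge transformations $1+z^mg_m$ therefore make $U$ block diagonal.

Let $D$ be $z\nabla_{\partial_{t_i}}$ or $z\nabla_{T\partial_T}$. Flatness gives $[U,D]=zD$. The off-diagonal part of $D$ is a matrix satisfying the same equation. Its lowest coefficient in $z$ commutes with $U_0$, so it vanishes. The same argument on lowest coefficients proves orthogonality and uniqueness.
\end{proof}

By uniqueness, blocks are compatible with extension of $K$ and with pullback by submersions.

The operator $z\nabla_{T\partial_T}$ induces a linear endomorphism of the closed fibre of a germ. We call a block \emph{horizontal} if the $b$th power of this endomorphism is nonzero. Pullback by a submersion adds the term $\sum_i(T\partial_Tt_i)\,z\nabla_{\partial_{t_i}}$ to the operator, and this term vanishes at $T=0$. Hence horizontality is preserved by continuation.

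On the closed fibre of $\G(X)$ only classes with $A\cdot\beta=0$ contribute. By the divisor axiom, the endomorphism is then cup product with $A$. So $\G(X)$ has no horizontal block unless $X$ dominates $B$.

\begin{lemma}\label{lem:principal}
Let $X$ be a connected $B$-manifold which dominates $B$. If $K_{X_\eta}$ is nef, then $\G(X)$ has exactly one horizontal block, and $E\star$ has eigenvalue $x_0$ on it. If $K_X$ is nef over $B$, this block is all of $\G(X)$.
\end{lemma}

\begin{proof}
We work on the closed fibre. The class $E-x_0$ has degree at least two, and the insertions other than the unit that arise from $\sum x_i\phi_i$ have degree at least four. By the dimension axiom, every term of $(E-x_0)\star$ with $K_X\cdot\beta\geq0$ strictly raises cohomological degree. If $K_X$ is nef over $B$ there are no other terms. Then $(E-x_0)\star$ is nilpotent and there is only one block.

In general, let $I=A^b\cup H^*(X)$. This subspace is nonzero, and it is preserved by $E\star$ because $A\cup$ commutes with $E\star$. The class $A^b$ is a multiple of the class of a very general fibre, on which $K_X$ is nef. An invariant with $A\cdot\beta=0$ and an insertion from $I$ vanishes unless that fibre contains a stable map of class $\beta$. Thus only terms with $K_X\cdot\beta\ge0$ act on $I$, and $(E-x_0)\star$ is nilpotent on $I$. A generalized eigenspace is horizontal exactly when it meets $I$ nontrivially, so the lemma follows.
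\end{proof}

\subsection{Blowups and projective bundles}
Let $X$ be a connected $B$-manifold and let $r\geq2$. We consider two situations.
\begin{enumerate}
\item[(a)] $W$ is the blowup of $X$ along a smooth connected subvariety $Z$ of codimension $r$, and $(W_1,\dots,W_r)=(X,Z,\dots,Z)$.
\item[(b)] $W$ is the projectivization of a vector bundle of rank $r$ on $X$, and $(W_1,\dots,W_r)=(X,\dots,X)$.
\end{enumerate}
Write $\beta_*$ for the image in $X$ of a curve class $\beta$ on $W$ or $W_j$. Let $Q$ be the Novikov variable of $X$, and let $\sigma$ denote linear coordinates on $H^{\ev}(W)$. We use the following theorem, in which we have set the odd variables to zero and identified curve classes that differ by torsion.

\begin{thm}[Iritani {\cite[Theorem 1.1]{Iritani-blowup}}, Iritani--Koto \cite{IK}]\label{thm:iritani}
For a suitable integer $e$, put $\Bbbk=\C((q^{-1/e}))$ and $R=\Bbbk[[Q,\sigma]]$. There are linear forms $\ell$ on $H_2(W)$ and $\ell_j$ on $H_2(W_j)$, with values in $\frac1e\Z$, and elements $\tau_j\in H^{\ev}(W_j)\otimes R$, with the following properties.
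\begin{enumerate}
\item The form $\ell$ has value one on a line in a fibre of $W\to X$.
\item The $H^2$ component of $\tau_j$ has constant term in $H^2(W_j,\C)$, and the Jacobian matrix of $\sigma\mapsto(\tau_1,\dots,\tau_r)$ is invertible over $R$.
\item Substitute $Q^{\beta_*}q^{\ell(\beta)}$ for the Novikov monomials of $W$, and $Q^{\beta_*}q^{\ell_j(\beta)}$ for those of $W_j$. Then the quantum $D$-module of $W$ at $\sigma$ is isomorphic over $R[[z]]$ to the direct sum of the pullbacks by $\tau_j$ of the quantum $D$-modules of the $W_j$. The isomorphism respects parity, the pairings, and the connection in the directions $\sigma$, $Q$ and $z$.
\end{enumerate}
\end{thm}

\begin{proposition}\label{prop:blocks}
There is a bijection between the blocks of $\G(W)$ and the disjoint union of the sets of blocks of $\G(W_1),\dots,\G(W_r)$, under which corresponding blocks are adjacent.
\end{proposition}

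\begin{proof}
Choose an ample class $\omega$ on $X$. Give $R$ the valuation which is trivial on $\Bbbk$ and assigns $\omega\cdot\gamma$ to $Q^\gamma$ and $1$ to each $\sigma_i$. Let $\Omega$ be a complete algebraically closed extension of its fraction field. Define
\[
\theta:R\to R[[T,s]],\qquad Q^\gamma\mapsto Q^\gamma T^{A\cdot\gamma},\quad\sigma\mapsto\sigma+s,
\]
and write $\theta(\tau_j)=\tau_j^\circ+t_j(T,s)$ with $t_j(0,0)=0$. The elements $\tau_j^\circ$ and $\tau_j$ agree at $Q=0$. So the Jacobian of $\sigma\mapsto(\tau_1^\circ,\dots,\tau_r^\circ)$ is invertible, and each $t_j$ is a submersion.

\smallskip\noindent{\bf Step 1: generic points.}
Map $\Lambda_{W_j}$ to $R$ by sending $x$ to the components of $\tau_j^\circ$ outside $H^2$, and the Novikov monomial of $\beta$ to
\[
Q^{\beta_*}q^{\ell_j(\beta)}e^{\tau_j^\circ\cdot\beta}.
\]
Only finitely many effective $\beta$ have bounded $\omega\cdot\beta_*$, so every series converges. To see that the map is injective, let $f\neq0$. Among the classes $\beta_*$ with $f_\beta\ne0$, choose one, $\gamma$, of least degree. The coefficient of $Q^\gamma$ in the image of $f$ is the finite sum
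\[
\sum_{\beta_*=\gamma}f_\beta(\bar\tau_j)\,q^{\ell_j(\beta)}e^{\bar\tau_j\cdot\beta},
\qquad\bar\tau_j=\tau_j|_{Q=0}.
\]
Up to constants, the components of $\bar\tau_j$ form part of a coordinate system on $\Bbbk[[\sigma]]$. The exponentials of distinct linear forms are linearly independent over polynomials, so the sum is nonzero.

Define $\Lambda_W\to R$ in the same way, using $\sigma$ and $\ell$. For fixed $\beta_*$, the effective classes $\beta$ differ by multiples of the line class, and $c_1(W)\cdot\beta$ tends to $+\infty$. By homogeneity, the order of vanishing of $f_\beta$ at $x=0$ tends to infinity, so again every series converges. The map is injective because $\beta$ is determined by $(\beta_*,\ell(\beta))$.

Extending these maps to algebraic closures gives generic points of $\G(W)$ and of each $\G(W_j)$ in $\Omega$.

\smallskip\noindent{\bf Step 2: the isomorphism.}
The map $\theta$ intertwines $\partial_{\sigma_i}$ with $\partial_{s_i}$, and the Novikov derivation attached to $A$ with $T\partial_T$. Apply $\theta$ to the isomorphism of Theorem~\ref{thm:iritani}. By the divisor axiom, we obtain an isomorphism of germs
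\begin{equation}\label{eqn:sum}
\G(W)_\Omega\cong\bigoplus_{j=1}^r t_j^*\,\G(W_j)_\Omega.
\end{equation}

\smallskip\noindent{\bf Step 3: different summands share no eigenvalue.}
Fix $j$. Since the Jacobian is invertible, there is a derivation $\delta=\sum a_i\partial_{\sigma_i}$ of $R$ which sends the unit component of $\tau_j^\circ$ to $1$ and kills all other components of $\tau_1^\circ,\dots,\tau_r^\circ$. It extends to the algebraic closure of the fraction field of $R$. On the closed fibre of every summand, the entries of $(E-x_0)\star$ do not involve $x_0$, so $\delta$ kills them and kills the eigenvalues of this operator. Thus $\delta$ sends each eigenvalue of $E\star$ to $1$ on the $j$th summand and to $0$ on the others.

The proposition now follows from \eqref{eqn:sum} and Lemma~\ref{lem:split}.
\end{proof}

\subsection{Dependence on the generic fibre}
Let $\mathcal A$ be the free abelian group on the horizontal blocks of connected $B$-manifolds, taken up to continuation. Let $h(X)\in\mathcal A$ be the sum of the horizontal blocks of $\G(X)$, and extend $h$ additively to disconnected $X$. Proposition~\ref{prop:blocks} gives
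\begin{equation}\label{eqn:h}
h(\Bl_ZX)=h(X)+(r-1)h(Z),\qquad h(\PP(V))=r\,h(X),
\end{equation}
where $Z$ has codimension $r$ and $V$ is a bundle of rank $r$ on $X$.

\begin{proposition}\label{prop:measure}
There is a linear map $\cR(F)\to\mathcal A\otimes\Q$ which sends $[X_\eta]$ to $h(X)$ for every $B$-manifold $X$.
\end{proposition}

\begin{proof}
By resolution of singularities, every smooth projective $F$-variety is the generic fibre of a $B$-manifold. We first show that $h(X)$ depends only on $X_\eta$.

Components which do not dominate $B$ contribute zero, so let $X$ and $X'$ be connected with isomorphic nonempty generic fibres. They are isomorphic over a dense open set $U\subset B$. By weak factorization \cite{AKMW}, they are joined by blowups and blowdowns of smooth projective varieties along smooth centres disjoint from the preimage of $U$. Each intermediate variety maps to $X$ or to $X'$, and hence to $B$. The centres lie over $B\setminus U$, so they have $h=0$. By \eqref{eqn:h}, $h(X)=h(X')$.

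By Bittner's theorem \cite{Bittner}, the group $K_0(\Var/F)$ is generated by the smooth projective $F$-varieties, subject to $[\emptyset]=0$ and the relations
\[
[\Bl_{Z_\eta}X_\eta]-[\PP(N_{Z_\eta/X_\eta})]=[X_\eta]-[Z_\eta]
\]
for smooth closed subvarieties $Z_\eta\subset X_\eta$. By embedded resolution we may choose the model $X$ so that the closure of $Z_\eta$ is smooth. Then \eqref{eqn:h} shows that $h$ respects this relation. Finally, $h(X\times\PP^1)=2h(X)$, so $h$ kills the ideal generated by $\LL-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
By Lemma~\ref{lem:principal}, $h(X)$ and $h(Y)$ are the basis elements of $\mathcal A$ given by the principal blocks. By Proposition~\ref{prop:measure} they agree in $\mathcal A\otimes\Q$, so they are the same basis element.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take a chain of adjacent blocks from $\G(X)$ to $\G(Y)$. Two consecutive fields in the chain both contain the field $\KK_{X'}$ of the intermediate manifold, so they embed over it in a common field. A submersion is a projection in suitable formal coordinates, so fibre products of submersions exist. Hence $\G(X)$ and $\G(Y)$ are stably isomorphic over a single field $\Omega$.

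Consider the map $\xi\mapsto z\nabla_\xi$ from the tangent space in the variables $s$ to the endomorphisms of the closed fibre. Since $\phi\mapsto\phi\star$ is injective, its kernel is the kernel of the differential of either submersion. On a linear complement to this kernel, both submersions are invertible. This gives the change of variables. The operators $z\nabla_\xi$ modulo $z$ form the even quantum cohomology ring, so the rings are isomorphic.

For the Betti numbers, set $T=t=0$ and fix a parity $\epsilon\in\{0,1\}$. The eigenvalue $x_0$ is the same for $X$ and $Y$, and both have dimension $n=b+1$. Let $\mathcal V$ be the $\Omega[[z]]$-lattice spanned by the spaces $z^{-m}H^{2m+\epsilon}$. Since $(E-x_0)\star$ raises degree, the operator $\nabla_{z\partial_z}+x_0/z$ preserves $\mathcal V$, and its residue has the single eigenvalue $(\epsilon-n)/2$. A regular singular connection has at most one such lattice, so the isomorphism preserves $\mathcal V$. The elementary divisor $z^m$ of the original lattice in $\mathcal V$ has multiplicity $b_{2m+\epsilon}$, so these numbers agree.
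\end{proof}

\section{Curves of genus one}

We now prove Theorem~\ref{thm:K0}. Let $N$ be a line bundle of degree $p$ on $C$, and write $J^i=\Pic^i(C)$ and $J=J^0$. Since $J^{i+p}\cong J^i\cong J^{-i}$ and $J^1=C$, we may assume that $p$ is odd.

All classes in this section lie in $\cR(F)$. The projectivization of a vector bundle of rank $r$ on $S$ has class $r[S]$. An algebraic space of finite type has a class, by stratification. In characteristic zero, a morphism which is bijective on geometric points is a piecewise isomorphism, so it preserves the class.

The plan is to compute the class of one moduli space in two ways. The first answer is a weighted sum of the classes $[J^i]$. The second does not change when $C$ is replaced by $J^k$.

\subsection{Comparison of Picard varieties}
We say that a morphism $S\to J^i$ is \emph{represented on $C$} if it is induced by a line bundle on $C\times S$. If $i>0$, the pullback of $\Sym^iC\to J^i$ along such a morphism is the projectivization of a vector bundle of rank $i$.

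\begin{lemma}\label{lem:partner}
Let $k$ be prime to $p$ and put $C'=J^k$.
\begin{enumerate}
\item The identity of $J^k$ is represented on $C$. In particular, $[\Sym^kC]=k[J^k]$ if $k>0$.
\item The curve $C'$ carries a line bundle of degree $p$, and $\Pic^i(C')\cong J^{ki}$ for all $i$.
\item There is an isomorphism of elliptic curves $\Pic^0(C')\cong J$ under which a morphism $S\to J$ is represented on $C$ if and only if it is represented on $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A universal bundle $\mathcal U$ exists \'etale locally on $J^k$. Scalars act on $\det R\pr_*\mathcal U$ and $\det R\pr_*(\mathcal U\otimes N)$ with the coprime weights $k$ and $k+p$. A twist of $\mathcal U$ by suitable powers of these lines has weight zero, and it descends to a Poincar\'e bundle $\cP$ on $C\times C'$. This proves (1).

Over $\bar F$, and up to line bundles pulled back from the factors, $\cP$ is the bundle of the graph of an isomorphism $g:C'\to C$. If $k'$ is the degree of $\cP$ on $\{x\}\times C'$, then Riemann--Roch gives $\chi(\cP)=kk'-1$. The determinants of the derived direct images of $\cP$ and $\cP\otimes N$ on $C'$ therefore have degrees $kk'-1$ and $kk'-1+pk'$. Since
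\[
k\cdot pk'-p\,(kk'-1)=p,
\]
the curve $C'$ has a line bundle of degree $p$.

To a line bundle $\mathcal L$ on $C'\times S$ we associate the line bundle
\[
\det R\pr_*(\cP\otimes\mathcal L)\otimes(\det R\pr_*\cP)^{-1}
\]
on $C\times S$. On geometric points this sends $\oh(\sum m_yy)$ to $\bigotimes\cP_y^{\otimes m_y}$. It thus defines isomorphisms $\Pic^i(C')\to J^{ki}$, equal to $g_*$ for $i=0$. Exchanging the two factors gives the inverse $g^*$ in degree zero. Both maps come from operations on families of line bundles, which proves (3).
\end{proof}

\subsection{Flips of pairs}
We use the moduli spaces of Thaddeus \cite{Thaddeus}. Since we need them in genus one and over a field that is not algebraically closed, we give the argument.

A \emph{pair} is a rank two bundle $V$ on $C$ whose determinant is geometrically isomorphic to $N^2$, together with a nonzero section $\varphi$. Let $Z(\varphi)$ be the zero divisor of $\varphi$. For $0\le i\le p-1$, let $M_i$ be the stack of pairs such that, over an algebraic closure,
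\begin{enumerate}
\item[(i)] $\deg Z(\varphi)\le i$, and
\item[(ii)] $V$ has no rank one subsheaf of degree at least $2p-i$.
\end{enumerate}
Both conditions are open, and (ii) makes the family bounded. If $\alpha$ is an automorphism of such a pair, then $\alpha-1$ factors through the line bundle $V/\oh(Z(\varphi))$. This has degree at least $2p-i$, so $\alpha=1$ by (ii). Hence $M_i$ is an algebraic space of finite type over $F$.

\begin{proposition}\label{prop:flips}
We have
\[
[M_{p-1}]=2p+\sum_{i=1}^{p-1}i\,(2p-3i)\,[J^i].
\]
\end{proposition}

\begin{proof}
Let $0\le i\le p-1$. A pair with $\deg Z(\varphi)=i$ is an extension
\[
0\to\oh(Z)\to V\to N^2(-Z)\to0
\]
with the canonical section of $\oh(Z)$. Since $2p-i>i$, a rank one subsheaf of degree at least $2p-i$ would map isomorphically to the quotient. So (ii) holds exactly when the extension does not split. These pairs are therefore parameterized by a projective bundle over $\Sym^iC$ with fibre $\PP H^1(N^{-2}(2Z))$, and this vector space has dimension $2p-2i$. For $i=0$ they form $M_0$, and for $i>0$ they form $M_i\setminus M_{i-1}$. Thus
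\[
[M_0]=2p,\qquad[M_i\setminus M_{i-1}]=(2p-2i)[\Sym^iC].
\]

A pair in $M_{i-1}\setminus M_i$ has a line subbundle $L$ of degree $2p-i$. It is unique, being the maximal destabilizing subbundle. It does not contain $\varphi$, so $\varphi$ identifies $V/L$ with $\oh(D)$ for an effective divisor $D$ of degree $i$, and $L\cong N^2(-D)$. The sheaf $V/\oh\varphi$ is an extension
\[
0\to L\to V/\oh\varphi\to\oh_D(D)\to0.
\]
Conversely, any such extension gives a pair by pullback along $\oh(D)\to\oh_D(D)$, with $Z(\varphi)\le D$. Equality holds exactly when the extension splits. So the nonzero extension classes give exactly the pairs in $M_{i-1}\setminus M_i$, and two of them give isomorphic pairs exactly when they are proportional. The space $\Ext^1(\oh_D(D),N^2(-D))$ has dimension $i$, whence
\[
[M_{i-1}\setminus M_i]=i\,[\Sym^iC].
\]

In both cases the extension groups form a vector bundle on $\Sym^iC$, built from the universal divisor, and the universal extension gives the required morphism from its projectivization. We conclude that
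\[
[M_i]-[M_{i-1}]=(2p-3i)[\Sym^iC].
\]
Summing over $i$ and using Lemma~\ref{lem:partner}(1) gives the formula.
\end{proof}

\subsection{The last moduli space}
Let $C'=J^k$ with $k$ prime to $p$. Choose a line bundle of degree $p$ on $C'$, and identify $\Pic^0(C')$ with $J$, as in Lemma~\ref{lem:partner}. A prime will denote the result of carrying out a construction for $C'$ in place of $C$.

\begin{proposition}\label{prop:end}
We have $[M_{p-1}]=[M'_{p-1}]$.
\end{proposition}

\begin{proof}
A pair lies in $M_{p-1}$ exactly when $V$ is semistable and $\varphi$ lies in no line subbundle of degree $p$. By Atiyah's classification \cite{Atiyah}, over $\bar F$ there are two possibilities. Either $V=N\xi\oplus N\xi^{-1}$ with $\xi\in J$, or $V$ is the nonsplit extension of $N\xi$ by itself with $\xi\in J[2]$.

\smallskip\noindent{\bf Step 1: the two-torsion points.}
For a field $F_1\supset F$, the obstruction to representing a point of $J(F_1)$ on $C$ is a homomorphism $J(F_1)\to\operatorname{Br}(F_1)$. Its image is killed by $p$, since $C$ has a divisor of degree $p$. As $p$ is odd, each closed point $\xi$ of $J[2]$ is a line bundle over its residue field.

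The pairs with $V=(N\xi)^{\oplus2}$ are parameterized by the Grassmannian of planes in $H^0(N\xi)$, which has $\binom p2$ cells. For the nonsplit extension, $\varphi$ is any section with nonzero image in $H^0(N\xi)$, taken modulo $\operatorname{Aut}V=\mathbb G_m\times\mathbb G_a$. These pairs form an affine bundle over $\PP^{p-1}$. The two-torsion points therefore contribute
\[
\left(\tbinom p2+p\right)[J[2]],
\]
and the same holds for $C'$.

\smallskip\noindent{\bf Step 2: the open stratum.}
Put $J^\circ=J\setminus J[2]$ and $\Gamma=J^\circ/\{\pm1\}$. Let $P\to J^\circ$ be the restriction of the map
\[
\Sym^pC\to J,\qquad D\mapsto\oh(D)\otimes N^{-1}.
\]
Let $\widetilde W=P\times_{J^\circ}(-1)^*P$, and let $W\to\Gamma$ be its quotient by the free involution exchanging the two divisors. Thus $W$ is the Weil restriction of $P$ along $J^\circ\to\Gamma$, and $\widetilde W=W\times_\Gamma J^\circ$.

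For $\xi\notin J[2]$, the only line subbundles of degree $p$ in $N\xi\oplus N\xi^{-1}$ are the two summands. A pair in $M_{p-1}$ with this bundle is therefore $\oh(D_1)\oplus\oh(D_2)$ with its canonical section, and it determines the unordered set $\{D_1,D_2\}$. So $W$ maps bijectively onto the remaining part of $M_{p-1}$. It suffices to show that $[W]=[W']$.

\smallskip\noindent{\bf Step 3: a fibre product.}
Let $S\to\Gamma$ be a morphism such that $\widetilde S=S\times_\Gamma J^\circ\to J$ is represented on $C$. We claim that
\begin{equation}\label{eqn:weil}
[S\times_\Gamma W]=p\,[S]+\tbinom p2[\widetilde S].
\end{equation}
Indeed, the pullback of $P$ to $\widetilde S$ is the projectivization of a vector bundle. As $\widetilde S$ is finite over $S$, we may stratify $S$ and assume that this bundle is trivial. Then $S\times_\Gamma W$ is the quotient of $\widetilde S\times\PP^{p-1}\times\PP^{p-1}$ by the covering involution combined with the exchange of factors. Decompose both projective spaces into cells. Each unordered pair of distinct cells gives a vector bundle over $\widetilde S$, and each pair of equal cells gives a vector bundle over $S$. This proves \eqref{eqn:weil}.

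The map $P'\to J$ is represented on $C'$ by means of the universal divisor, and hence on $C$ by Lemma~\ref{lem:partner}(3). Likewise $P\to J$ is represented on both curves. We may therefore apply \eqref{eqn:weil} to both projections of $W\times_\Gamma W'$, and we obtain
\begin{equation}\label{eqn:both}
p\,[W]+\tbinom p2[\widetilde W]=p\,[W']+\tbinom p2[\widetilde W'].
\end{equation}
The negative of a represented morphism is represented. So $\widetilde W$ and $P\times_{J^\circ}P'$ are both projectivized bundles of rank $p$ over $P$, and similarly with $P$ and $P'$ exchanged. This gives
\[
[\widetilde W]=p\,[P]=[P\times_{J^\circ}P']=p\,[P']=[\widetilde W'].
\]
Now \eqref{eqn:both} gives $[W]=[W']$.
\end{proof}

\subsection{Bernoulli sums}

\begin{proof}[Proof of Theorem~\ref{thm:K0}]
The rule $f(i)=[J^i]$ defines an even function on $G=(\Z/p)^\times$ with values in $\cR(F)\otimes\C$. Let $B_2(x)=x^2-x+\frac16$, and represent elements of $G$ by $1,\dots,p-1$. The coefficients in Proposition~\ref{prop:flips} satisfy
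\[
i(2p-3i)+(p-i)\big(2p-3(p-i)\big)=-6p^2B_2(i/p).
\]
Apply that proposition to $C'=J^k$. By Lemma~\ref{lem:partner}(2),
\[
[M'_{p-1}]=2p-3p^2\sum_{i\in G}B_2(i/p)\,f(ki).
\]
By Proposition~\ref{prop:end}, the left side does not depend on $k$. Multiply by $\bar\chi(k)$, where $\chi$ is a nontrivial character of $G$, and sum over $k$. We get
\begin{equation}\label{eqn:chi}
\Big(\sum_{i\in G}\chi(i)B_2(i/p)\Big)\Big(\sum_{j\in G}\bar\chi(j)f(j)\Big)=0.
\end{equation}
If $\chi$ is even, the Fourier series $B_2(x)=\pi^{-2}\sum_{m\ge1}m^{-2}\cos2\pi mx$ gives
\[
\sum_{i\in G}\chi(i)B_2(i/p)=\frac{g(\chi)}{\pi^2}\,L(2,\bar\chi),
\]
where $g(\chi)$ is the Gauss sum. The Gauss sum has absolute value $\sqrt p$, and $L(2,\bar\chi)\ne0$ by the Euler product. So the second factor in \eqref{eqn:chi} vanishes. If $\chi$ is odd, that factor vanishes because $f$ is even. Thus all nontrivial Fourier coefficients of $f$ are zero, and $f$ is constant.
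\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The case of index seven}
The first case not covered by \cite{SZ} is $p=7$. Here Proposition~\ref{prop:flips} reads
\[
[M_6]=14-13\,[J^1]+11\,[J^2]+23\,[J^3].
\]
Replacing $C$ by $J^2$ permutes $J^1$, $J^2$ and $J^3$ cyclically and leaves $[M_6]$ unchanged. Since $-13+11\zeta+23\zeta^2\neq0$ for a primitive cube root of unity $\zeta$, the three classes agree.

For composite index, the same flips also involve the spaces $\Sym^iC$ with $i$ not prime to the index. These are Severi--Brauer schemes over $J^i$ which need not split. Their classes are new unknowns, and this is why our argument is limited to prime index.

\end{document}
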